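\documentclass[10pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ddb}{i\partial\bar\partial}
\newcommand{\fl}{\mathrm{flat}}
\newcommand{\Km}{\mathrm{Km}}

\title{A short proof of the Torelli theorem for ALH gravitational instantons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\tableofcontents

\section{Introduction}

In this paper, we give a new proof of the Torelli theorem for ALH gravitational instantons, which is due to Gao Chen and Xiuxiong Chen \cite{CC3}. We obtain existence, uniqueness and the diffeomorphism type from a single construction, which deforms any ALH gravitational instanton to a Kummer model.

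Gravitational instantons are complete noncompact hyperk\"ahler 4-manifolds with decaying curvature. If the decay is faster than quadratic, the end is of type ALE, ALF, ALG or ALH \cite{CC1}. An ALH end converges exponentially to a flat half cylinder $[R,\infty)\times\TT^3$. For each type, a Torelli theorem describes the instantons by the cohomology classes of their three K\"ahler forms.

The ALE case is due to Kronheimer \cite{Kronheimer}, and the ALF case to Minerbe \cite{Minerbe} and Chen-Chen \cite{CC2}. For ALG and ALG$^*$ ends of order 2, Chen, Viaclovsky and Zhang \cite{CVZ} proved uniqueness by gluing into K3 surfaces. For ALH$^*$ ends, Collins, Jacob and Lin \cite{CJL} deduced it from a compactification and the Torelli theorem for log Calabi-Yau surfaces. Lee and Lin \cite{LeeLin} determined the periods which occur in these last three cases.

To state the ALH theorem, let $v_1,v_2,v_3$ be a positively oriented basis of a lattice $\Lambda\subset\RR^3$, and let $\TT^3=\RR^3/\Lambda$. Let $M$ be the smooth manifold obtained by minimally resolving the eight singular points of $(\RR\times\TT^3)/\pm1$. We identify different tori by their bases, so that $M$ is independent of $\Lambda$. Let $F_{jk}\subset\TT^3$ be the face spanned by $v_j$ and $v_k$.

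\begin{theorem}
(Torelli theorem for ALH gravitational instantons, Theorem 1.5 of \cite{CC3})

Let $[\alpha^1],[\alpha^2],[\alpha^3]\in H^2(M,\RR)$, and let $f_{jk}\in\RR^3$ be the vector of their integrals over $F_{jk}$. Assume the following:

(1) $\det(f_{23},f_{31},f_{12})>0$;

(2) No class in $H_2(M,\ZZ)$ of square $-2$ is annihilated by all three $[\alpha^i]$.

Then $M$ carries an ALH hyperk\"ahler structure with $[\omega^i]=[\alpha^i]$ for which the map $\Phi$ of Definition \ref{ALH} is the identity. Any two ALH structures on $M$ with these classes are related by a tri-holomorphic isometry acting trivially on $H_2(M,\ZZ)$.

Every ALH gravitational instanton is tri-holomorphically isometric to one of these structures.
\label{Main}
\end{theorem}

The only earlier proof that we know is the one in \cite{CC3}, which has three parts. The diffeomorphism type comes from a compactification and the classification of compact complex surfaces. Uniqueness and the necessity of (2) come from gluing two instantons into a K3 surface, with estimates uniform in the neck length, and from the Torelli theorem for K3 surfaces. Existence comes from a continuity method, whose closedness needs a bubbling analysis, Kronheimer's classification, $\epsilon$-regularity and a Moser iteration.

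We use none of these steps. Apart from classical facts, we quote the linear elliptic theory on cylindrical ends and the solution of the Monge-Amp\`ere equation for a \emph{given} asymptotically cylindrical K\"ahler metric \cite{HHN}. Both are stated in Section 2, and both are also needed in \cite{CC3}.

The idea is as follows. For every direction in the dual lattice $\Lambda^*$, the corresponding complex structure has a proper holomorphic function. With this function, we can construct by hand a K\"ahler form in any class which is positive on compact curves. So a segment in the period domain which points in such a direction can be traversed in one step, without a priori estimates. The step is reversible, and any two period points are joined by finitely many such segments. Hence it suffices to prove the theorem at one period point for each torus. We choose a point at which the instanton must contain eight disjoint rational curves, and we recognize the cylinder from the double cover branched along them.

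\begin{remark}
Several ingredients are borrowed. Changing one K\"ahler class at a time by anti-self-dual forms, starting from the Kummer examples of Biquard and Minerbe \cite{BM}, is the set-up of Section 7 of \cite{CC3}. The recovery of the torus from the face periods is also from \cite{CC3}. For one complex structure, the holomorphic function was found in \cite{CC1}. Forms pulled back from the base were used to gain positivity by Hein \cite{Hein}, and to normalize the volume in Section 4 of \cite{CC3}. Existence criteria in terms of positivity on curves appear, for other ends, in \cite{LeeLin}.
\end{remark}

\begin{remark}
The plan has a well-known counterpart for K3 surfaces. Our segments play the role of twistor lines in the work of Verbitsky \cite{Verbitsky}; see also \cite{Huybrechts}. The reduction to Kummer surfaces goes back to Piatetski-Shapiro and Shafarevich \cite{PSS}, and the double cover argument is modelled on Nikulin \cite{Nikulin}. Theorem \ref{Roots} adapts the usual Riemann-Roch argument for $(-2)$-classes.
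\end{remark}

In Section 3, we compute the intersection form and show that (2) is necessary. In Section 4, we construct the deformations. In Section 5, we treat the Kummer period point. Sections 6 and 7 deduce Theorem \ref{Main}. The separate results of \cite{CC3} on ALG gravitational instantons are not discussed here.

\section{Definitions}

On an end $[R,\infty)\times\TT^3$ with coordinates $(r,\theta)$, a bound $O(e^{br})$ is always meant to hold for all derivatives as well. A tensor \emph{decays} if it is $O(e^{-\epsilon r})$ for some $\epsilon>0$. Two tensors are \emph{asymptotic} if their difference decays. We write $\Delta=\dd\dd^*+\dd^*\dd$.

\begin{definition}
(ALH model) The flat hyperk\"ahler structure on $\RR\times\TT^3$ is
$$\omega^i_\fl=\dd r\wedge\dd\theta^i+\dd\theta^j\wedge\dd\theta^k,\qquad(i,j,k)\text{ cyclic}.$$
Its first complex structure has holomorphic coordinates $r+i\theta^1$ and $\theta^2+i\theta^3$, and
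$$\Omega_\fl=\omega^2_\fl+i\omega^3_\fl=(\dd r+i\dd\theta^1)\wedge(\dd\theta^2+i\dd\theta^3).$$
For $\mu$ in the dual lattice $\Lambda^*$, let $e_\mu$ be the harmonic function $e^{2\pi(|\mu|r+i\mu\cdot\theta)}$. The numbers $2\pi|\mu|$ are called \emph{critical}.
\end{definition}

\begin{definition}
(ALH) A connected complete hyperk\"ahler 4-manifold $N$ with K\"ahler forms $\omega=(\omega^1,\omega^2,\omega^3)$ is an \emph{ALH gravitational instanton} if there is a diffeomorphism $\Phi$ from $[R,\infty)\times\TT^3$ onto the complement of a bounded domain such that $\Phi^*\omega$ is asymptotic to $\omega_\fl$.
\label{ALH}
\end{definition}

The triple $\omega$ and the tensors $(g,I,J,K)$ determine each other algebraically. So this is the definition used in \cite{CC3}, and a tri-holomorphic isometry is a diffeomorphism preserving $\omega$. Complex geometry on $N$ will refer to $I$, which is determined by the holomorphic form $\Omega=\omega^2+i\omega^3$.

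\begin{definition}
(Hyperk\"ahler rotation) The group $\mathrm{SO}(3)$ acts on ALH structures by rotating $\omega$, $\theta$ and $\Lambda$ simultaneously. We say that a structure is in \emph{rational position} if $\Lambda^*$ contains a primitive vector $\lambda=(\ell,0,0)$ with $\ell>0$. Any primitive vector of $\Lambda^*$ can be rotated into this form.
\end{definition}

\begin{definition}
(Periods) Let $L=H_2(N,\ZZ)$, and let $L_0$ be the image of $H_2(\TT^3,\ZZ)$. A \emph{root} is an element of $L$ of square $-2$. The \emph{period} of $\omega$ is the homomorphism $p:L\to\RR^3$, $p(x)=\int_x\omega$.
\end{definition}

We now state the two analytic results that we quote. The first collects standard linear theory; Section 2.1 of \cite{HHN} reviews this theory.

\begin{theorem}
(\cite{LM}, \cite{Melrose}) Let $X$ be a connected complete manifold with finitely many ends, each asymptotic to the flat $[R,\infty)\times\TT^3$.

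(1) If $b>0$ is not critical and $f=O(e^{br})$, then $\Delta u=f$ has a solution $u=O(e^{br})$.

(2) If $f$ decays, then $\Delta u=f$ has a solution which is asymptotic on each end to an affine function of $r$. If $\int_Xf=0$, it can be chosen so that $\dd u$ decays.

(3) Let $V$ be a Hermitian bundle, trivialized over the ends, with a unitary connection whose connection form decays. Suppose that $\nabla^*\nabla s=0$ and $s=O(e^{br})$ with $b>0$. Then on each end, either $s$ is asymptotic to $A+rB$ for constants $A,B$, or
$$s=\sum_{2\pi|\mu|=c}e_\mu s_\mu+O(e^{(c-\epsilon)r})$$
for some critical $c\in(0,b]$, some $\epsilon>0$ and constants $s_\mu$ which are not all zero.

(4) If $X$ is spin and $\epsilon>0$ is small, the Dirac operator twisted by $V$ is Fredholm from $e^{\epsilon r}W^{1,2}$ to $e^{\epsilon r}L^2$. Its cokernel consists of decaying solutions of the adjoint equation. A decaying change of the connection does not change the index.
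\label{Linear}
\end{theorem}

\begin{theorem}
(Theorem 4.1 of \cite{HHN}) Let $(X,\alpha)$ be a complete K\"ahler surface with one end, on which the metric and the complex structure are asymptotic to those of a K\"ahler cylinder. If $f$ decays and $\int_X(e^f-1)\alpha^2=0$, then there is a decaying function $u$ with $\alpha+\ddb u>0$ and $(\alpha+\ddb u)^2=e^f\alpha^2$.
\label{MA}
\end{theorem}

\section{The topology of ALH gravitational instantons}

In this section, $N$ is any ALH gravitational instanton. We begin with harmonic forms.

\begin{lemma}
$N$ is not flat. A harmonic 1-form on $N$ which is asymptotic to a constant form vanishes, and $b_1(N)=0$.
\label{Bochner}
\end{lemma}

\begin{proof}
A nontrivial element of $\mathrm{SU}(2)$ does not have the eigenvalue 1, so an affine map with this linear part has a fixed point. A flat $N$ would therefore be a quotient of $\RR^4$ by translations. Having linear volume growth, it would have two ends, whereas $N$ has one.

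Let $\psi$ be a 1-form as in the statement. Since $N$ is Ricci-flat, $\nabla^*\nabla\psi=0$. Since $\nabla\psi$ decays, integration by parts gives $\nabla\psi=0$. If $\psi\ne0$, then $I,J,K$ turn its real or imaginary part into a parallel coframe, and $N$ is flat. So $\psi=0$.

Any class in $H^1(N,\RR)$ contains a form $\beta$ which is constant far out on the end. Solve $\Delta u=\dd^*\beta$ by Theorem \ref{Linear}(2). Then $\beta-\dd u$ is harmonic and asymptotic to a constant form, so it vanishes.
\end{proof}

\begin{lemma}
Let $\kappa$ be a compactly supported closed 2-form. There is a bounded 1-form $a$ such that $\eta=\kappa-\dd a$ is anti-self-dual and decays, and
$$\int_N\kappa\wedge\kappa=-\|\eta\|_{L^2}^2.$$
If $\int_N\kappa\wedge\omega^i=0$ for all $i$, then $a$ can be chosen to decay.
\label{ASD}
\end{lemma}

\begin{proof}
Write the self-dual part of $\kappa$ as $\sum f_i\omega^i$. Solve $\Delta u_i=f_i$ by Theorem \ref{Linear}(2), and put $a=2\dd^*\sum u_i\omega^i$. The $\omega^i$ are parallel, so
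$$\dd^+a=\Delta\sum u_i\omega^i=\sum f_i\omega^i.$$
The form $a$ is asymptotic to a constant form. So $\dd a$ decays, and Stokes' theorem gives $\int\kappa\wedge\kappa=\int\eta\wedge\eta$. Under the last hypothesis $\int f_i=0$, so we can make $\dd u_i$ decay.
\end{proof}

\begin{theorem}
The radical of the intersection form is $L_0\cong\ZZ^3$, and $L/L_0$ is the negative definite $E_8$ lattice. The period maps $L_0$ isomorphically onto the lattice $\Gamma=\mathrm{Vol}(\TT^3)\Lambda^*$, and $\Gamma$ determines $\Lambda$.
\label{Lattice}
\end{theorem}

\begin{proof}
Regard $N$ as a compact manifold with connected boundary $\TT^3$. As $b_1=0$, duality gives $b_3=0$ and the exact sequence
\begin{equation}
0\to H_2(\TT^3,\ZZ)\to L\to H^2(N,\ZZ)\to H_1(\TT^3,\ZZ).
\label{Sequence}
\end{equation}
So the radical has rank 3. The form is negative semidefinite by Lemma \ref{ASD}. If $b_2=3+k$, then the Euler number is $\chi=4+k$ and the signature is $\tau=-k$.

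The only curvature of $N$ is $W^-$. The cross section is asymptotically totally geodesic, and the $\eta$-invariant of $\TT^3$ vanishes because $\theta\mapsto-\theta$ reverses orientation. So the Gauss-Bonnet and signature formulas \cite{APS} read
$$8\pi^2\chi=\int_N|W^-|^2=-12\pi^2\tau.$$
Hence $2(4+k)=3k$, that is, $k=8$ and $\chi=12$.

A connected finite cover of $N$ has one end, since otherwise it would split off a line \cite{CG} and be flat. So it is again ALH and has Euler number 12, which forces its degree to be 1. It follows that $H_1(N,\ZZ)=0$. Therefore $H^2(N,\ZZ)=\mathrm{Hom}(L,\ZZ)$, and $L$ is free by (\ref{Sequence}). The image of $L$ in $\mathrm{Hom}(L,\ZZ)$ is primitive, again by (\ref{Sequence}), so it is all of $\mathrm{Hom}(L/L_0,\ZZ)$. Thus $L/L_0$ is unimodular and negative definite of rank 8. It is even because $N$ is spin. These properties characterize $E_8$.

Moving a face to infinity, we find
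\begin{equation}
p(F_{jk})=v_j\times v_k.
\label{Faces}
\end{equation}
These three vectors form a basis of $\Gamma$. The covolume of $\Gamma$ is $\mathrm{Vol}(\TT^3)^2$, so $\Gamma$ determines $\Lambda^*$ and $\Lambda$.
\end{proof}

\begin{theorem}
$p(\delta)\ne0$ for every root $\delta$.
\label{Roots}
\end{theorem}

\begin{proof}
Suppose that $p(\delta)=0$. The Poincar\'e dual of $\delta$ is the Chern class of a Hermitian line bundle $V$ trivialized near infinity. Choose a connection which is trivial near infinity, with Chern form $\kappa$. Then $\int\kappa\wedge\omega^i=0$ for all $i$. By Lemma \ref{ASD}, after a decaying change of the connection, the Chern form is an anti-self-dual form $\eta$ with $\|\eta\|^2_{L^2}=2$.

Consider the Dirac operators $D$ on $S^+$ and $D_V$ on $S^+\otimes V$, acting on the spaces in Theorem \ref{Linear}(4). The kernel of $D$ contains two independent parallel spinors. Since $S^-$ is the bundle of $(0,1)$-forms, the cokernel consists of decaying harmonic 1-forms, and it vanishes by Lemma \ref{Bochner}. The boundary terms in the index formula \cite{APS} are the same for $D$ and $D_V$. So
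$$\mathrm{ind}\,D_V=\mathrm{ind}\,D+\tfrac12\delta^2\ge1.$$

Take $s\ne0$ with $D_Vs=0$ and $s=O(e^{\epsilon r})$. The scalar curvature and $\eta^+$ vanish, so the Weitzenb\"ock formula gives $\nabla^*\nabla s=0$. As $\epsilon$ is small, $s$ is asymptotic to some $A+rB$. The equation $D_Vs=0$ says that Clifford multiplication by $\dd r$ kills $B$, so $B=0$. Now integration by parts gives $\nabla s=0$. Since $S^+$ has a parallel frame, $V$ has a nonzero parallel section. So $\eta=0$, a contradiction.
\end{proof}

We will use the following description of curves twice. If $C\subset N$ is an irreducible compact curve, adjunction gives $C^2=2p_a(C)-2$, while $C^2\le0$ by Theorem \ref{Lattice}. Also $\Omega$ vanishes on $C$. Hence
\begin{equation}
[C]\text{ lies in }L_0\text{ or is a root},\qquad p(C)=(\mathrm{Area}(C),0,0).
\label{Curves}
\end{equation}

\section{Deformation of ALH gravitational instantons}

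In this section, we change $\omega^1$ while keeping $\Omega$ fixed. The first step is a holomorphic function for every rational position.

\begin{theorem}
If $N$ is in rational position, there is a holomorphic function $z$ on $N$ such that $z/e_\lambda-1$ decays.
\label{Function}
\end{theorem}

\begin{proof}
For $\mu\ne0$, cut off $e_\mu$ and correct it by Theorem \ref{Linear}(1). This gives a harmonic function $h_\mu=e_\mu+O(e^{br})$ on $N$ with $b<2\pi|\mu|$. On the model, $\bar\partial e_\mu=e_\mu\xi_\mu$, where $\xi_\mu$ is the $(0,1)$-part of $2\pi(|\mu|\dd r+i\mu\cdot\dd\theta)$. This constant form vanishes exactly when $\mu=(|\mu|,0,0)$. Thus $\xi_\lambda=0$. Since $\lambda$ is primitive, $\xi_\mu\ne0$ whenever $0<|\mu|<\ell$.

Start with $z=h_\lambda$ and put $\psi=\bar\partial z$. Then $\bar\partial\psi=0$ and $\bar\partial^*\psi=0$, so $\nabla^*\nabla\psi=0$. Moreover $\psi=O(e^{br})$ for some $b<2\pi\ell$. Suppose that $\psi$ has a leading term $\sum_{2\pi|\mu|=c}e_\mu\psi_\mu$ with $c>0$, as in Theorem \ref{Linear}(3). This term is a $\bar\partial$-closed $(0,1)$-form on the model, so $\xi_\mu\wedge\psi_\mu=0$ for each $\mu$. As $c<2\pi\ell$, we have $\xi_\mu\ne0$, and so $\psi_\mu=c_\mu\xi_\mu$ for some $c_\mu\in\CC$. Replacing $z$ by $z-\sum c_\mu h_\mu$ removes the leading term of $\psi$ and keeps that of $z$.

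There are finitely many critical numbers below $2\pi\ell$. So after finitely many steps, $\psi$ is asymptotic to $A+rB$, where $A$ and $B$ are constant $(0,1)$-forms. The equations for $\psi$ say that $B$ is both proportional and orthogonal to $\bar\partial r$. So $B=0$, and $\psi=0$ by Lemma \ref{Bochner}.
\end{proof}

Next we construct K\"ahler forms. Compactness of the unit sphere bundle gives the following fact about real $(1,1)$-forms over a compact set:

\begin{itemize}
\item[$(*)$] If $\gamma'\ge0$, and $\gamma$ is positive on the nonzero null vectors of $\gamma'$, then $\gamma+A\gamma'>0$ for all large $A$.
\end{itemize}

For a reduced compact curve $C$ in a complex surface, put $q_C=\sum\rho_k|f_k|^2$. Here the $f_k$ are finitely many local reduced equations, and the $\rho_k\ge0$ are compactly supported cut-off functions with $\sum\rho_k>0$ on $C$. At points of $C$, the form $\ddb q_C=\sum\rho_k\,i\dd f_k\wedge\dd\bar f_k$ is nonnegative. At smooth points of $C$, its null space is $TC$.

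The next lemma is the case of curves of a standard patching argument; compare \cite{DP}.

\begin{lemma}
Let $\alpha$ be a closed real $(1,1)$-form with positive integral on every component of $C$. Then $\alpha+\ddb\phi>0$ near $C$ for some smooth function $\phi$.
\label{Near-curve}
\end{lemma}

\begin{proof}
Let $S$ be the singular set of $C$. On the normalization of $C$, solve a Poisson equation to get a smooth function $v$ with $\alpha+\ddb v>0$. Take disjoint coordinate balls $\{|x|<2\}$ in the surface, centered at the points of $S$. Let $h$ be supported in these balls, smooth off $S$, and equal to $\log|x|^2$ for $|x|\le1$. For small $\epsilon>0$, the function $v'=v+\epsilon h$ satisfies $\alpha+\ddb v'>0$ on $C\setminus S$, and it tends to $-\infty$ at $S$.

Choose $A$ so that $\alpha+A\ddb|x|^2>0$ for $|x|\le1$. Then choose $B$ so that $A|x|^2-B<v'-1$ on $C\cap\{\frac12\le|x|\le1\}$. On $C\cap\{|x|<1\}$, replace $v'$ by a regularized maximum of $v'$ and $A|x|^2-B$. This preserves positivity, and the result equals $A|x|^2-B$ near $S$. So it extends to a smooth function $\phi'$ on the surface which equals $A|x|^2-B$ near $S$. The form $\alpha+\ddb\phi'$ is positive at $S$, and positive on $TC$ along $C\setminus S$. By $(*)$, we can take $\phi=\phi'+A'q_C$ with $A'$ large.
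\end{proof}

\begin{theorem}
Let $X$ be a connected complex surface which is the union of a compact set and an end $[R,\infty)\times\TT^3$ in rational position. Suppose that $X$ carries

(1) a nowhere vanishing holomorphic 2-form $\Omega$ asymptotic to $\Omega_\fl$;

(2) a holomorphic function $z$ such that $z/e_\lambda-1$ decays;

(3) a closed real $(1,1)$-form $\alpha$ asymptotic to $\omega^1_\fl$, with positive integral on every irreducible compact curve.

Then there is $\omega^1\in[\alpha]$ such that $(\omega^1,\mathrm{Re}\,\Omega,\mathrm{Im}\,\Omega)$ is hyperk\"ahler and asymptotic to $\omega_\fl$ in the given coordinates.
\label{Criterion}
\end{theorem}

\begin{proof}
The map $z:X\to\CC$ is proper, so its fibers are compact curves. The form $\alpha$ is positive over $U_0=\{|z|>R_0\}$ for large $R_0$. Put $\phi_0=0$. By Lemma \ref{Near-curve} and properness, we can cover $\CC\setminus U_0$ by discs $U_1,\dots,U_m$ and find functions $\phi_k$ with $\alpha+\ddb\phi_k>0$ on $z^{-1}(U_k)$. Take a partition of unity $\rho_0,\dots,\rho_m$ subordinate to this cover of $\CC$, and put
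$$\alpha_1=\alpha+\ddb\sum\rho_k(z)\phi_k.$$
On $\ker\dd z$, all terms containing derivatives of $\rho_k$ vanish, so there
$$\alpha_1=\sum\rho_k(z)(\alpha+\ddb\phi_k)>0.$$
This includes the critical points of $z$. Outside a compact set, $\alpha_1=\alpha>0$. Let $\beta\ge0$ be a compactly supported 2-form on $\CC$ which is positive on the image of that set. By $(*)$, $\alpha_2=\alpha_1+Az^*\beta$ is K\"ahler for large $A$.

We now normalize the volume. The integral $W=\int_X(\alpha_2^2-\frac12\Omega\wedge\bar\Omega)$ converges. Let $a>0$ be the common $\alpha_2$-area of the regular fibers. For $b\in C_0^\infty(1,2)$, the forms
$$\beta_T=\frac1T\,b\Big(\frac{\log|z|}T\Big)\frac{i\dd z\wedge\dd\bar z}{|z|^2}$$
on $\CC$ have integral independent of $T$. Choose $b$ so that this integral is $-W/2a$. Since $\dd z/z$ is bounded far out on the end, $|z^*\beta_T|\le C/T$. So $\alpha_3=\alpha_2+z^*\beta_T$ is K\"ahler for large $T$, and
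$$\int_X(\alpha_3^2-\tfrac12\Omega\wedge\bar\Omega)=W+2a\int_\CC\beta_T=0.$$

The form $\alpha_3$ equals $\alpha$ near infinity. It lies in $[\alpha]$, because 2-forms on $\CC$ are exact. Apply Theorem \ref{MA} with $e^f\alpha_3^2=\frac12\Omega\wedge\bar\Omega$. We get a K\"ahler form $\omega^1=\alpha_3+\ddb u$ with $(\omega^1)^2=\frac12\Omega\wedge\bar\Omega$, which is the hyperk\"ahler condition.
\end{proof}

The solution is unique. This is a case of Theorem E of \cite{HHN}, and we include the short proof.

\begin{lemma}
Let $(N,\omega)$ be ALH. Let $\tilde\omega^1\in[\omega^1]$ be a K\"ahler form for $I$ which is asymptotic to $\omega^1$ and has the same volume form. Then $\tilde\omega^1=\omega^1$.
\label{Calabi}
\end{lemma}

\begin{proof}
Put $\gamma=\tilde\omega^1-\omega^1$. Integrating in $r$ from infinity gives a decaying primitive of $\gamma$ on the end. A global primitive differs from it there by a constant form plus an exact form, and the latter can be cut off and subtracted. So $\gamma$ has a bounded primitive.

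By Theorem \ref{Linear}(2), there is a function $u$, asymptotic to an affine function of $r$, such that $\gamma-\ddb u$ is trace-free and hence anti-self-dual. This form decays and has a bounded primitive, so it vanishes by Stokes' theorem. Equality of the volume forms now reads $(\omega^1+\tilde\omega^1)\wedge\ddb u=0$. As $u$ has a limit in $[-\infty,\infty]$ at infinity, it is constant by the maximum principle.
\end{proof}

\begin{definition}
(Period domain) Fix $L$ and the isomorphism $L_0\to\Gamma$ of Theorem \ref{Lattice}. Let $\mathcal P$ be the set of its extensions to homomorphisms $L\to\RR^3$ which vanish on no root. A segment $[p,p']$ contained in $\mathcal P$ is \emph{rational} if $p'-p$ takes values in the line spanned by a nonzero vector of $\Lambda^*$.
\end{definition}

By Theorem \ref{Roots}, the period of $N$ lies in $\mathcal P$.

\begin{lemma}
Any two points of $\mathcal P$ are joined by a finite chain of rational segments.
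\label{Chain}
\end{lemma}

\begin{proof}
The extensions form an affine space, in which each root defines a subspace of codimension 3. These subspaces form a locally finite family, because there are finitely many roots modulo $L_0$ and $\Gamma$ is discrete. So $\mathcal P$ is open and connected. Expanding $p'-p$ in a basis of $\Lambda^*$, we can join $p$ to any nearby $p'$ by three rational segments. So the equivalence classes defined by chains are open, and there is only one of them.
\end{proof}

We can now prove the main theorem of this section.

\begin{theorem}
Let $(N,\omega)$ be ALH with period $p$, and let $[p,p']$ be a rational segment. Rotate so that its direction is the first axis. Then $N$ has an ALH structure $(\tilde\omega^1,\omega^2,\omega^3)$ with period $p'$ such that $\tilde\omega^1-\omega^1$ decays.
\label{Lifting}
\end{theorem}

\begin{proof}
We have $p'-p=(\kappa,0,0)$, where $\kappa\in H^2(N,\RR)$ vanishes on $L_0$ and so has a compactly supported representative. By Lemma \ref{ASD}, it has a decaying anti-self-dual representative $\eta$. Then $\alpha=\omega^1+\eta$ is a closed $(1,1)$-form.

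Let $C$ be an irreducible compact curve, and recall (\ref{Curves}). If $[C]\in L_0$, then $\int_C\alpha=\mathrm{Area}(C)>0$. If $[C]$ is a root, its period along the segment is
$$(\mathrm{Area}(C)+s\kappa(C),0,0),\qquad0\le s\le1.$$
This never vanishes, since the segment lies in $\mathcal P$. So $\int_C\alpha>0$ again. Now apply Theorems \ref{Function} and \ref{Criterion}.
\end{proof}

\section{ALH gravitational instantons of Kummer type}

In this section, we prove Theorem \ref{Main} at one period point for each lattice $\Lambda$.

Let $\Sigma_a\subset M$ be the exceptional spheres, indexed by $a\in\frac12\Lambda/\Lambda$. The resolution can be formed using any constant complex structure which induces the given orientation of $\RR\times\TT^3$. These complex structures form a connected family. So the resolutions are identified by diffeomorphisms which preserve each $\Sigma_a$ and are the identity on the end.

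Rotate $\Lambda$ into rational position, and resolve using the first complex structure. Then $\Omega_\fl$ extends to a nowhere vanishing holomorphic form on $M$, and $z=e_\lambda+e_\lambda^{-1}$ is a holomorphic function on $M$. For small $t>0$, cut off the potential of an Eguchi-Hanson metric in a fixed annulus around each singular point. This gives a K\"ahler form on $M$ which equals $\omega^1_\fl$ on the end and gives every $\Sigma_a$ area $t$. Theorem \ref{Criterion} turns it into an ALH structure $\omega_\Km$ with $\Phi=\mathrm{Id}$. Such structures were obtained by gluing in \cite{BM}. The period satisfies
$$p_\Km(\Sigma_a)=(t,0,0).$$
We fix $t$ so small that every nonzero vector of $\Gamma$ has length greater than $6t$.

By Theorem \ref{Lattice}, $L=H_2(M,\ZZ)$ has rank 11, so it is spanned over $\mathbb Q$ by $L_0$ and the $\Sigma_a$. We need a few integral relations.

\begin{lemma}
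Let $T\subset\TT^3$ be one of the two translates of $F_{jk}$ which contain four points of $\frac12\Lambda/\Lambda$. Then $F_{jk}+\sum_{a\in T}\Sigma_a\in2L$. Consequently, the sum of all eight $\Sigma_a$ lies in $2L$.
\label{Even}
\end{lemma}

\begin{proof}
We may compute in the rational position defined by a primitive vector $\lambda'\in\Lambda^*$ orthogonal to $v_j$ and $v_k$. The general fiber of $e_{\lambda'}+e_{\lambda'}^{-1}$ has class $\pm F_{jk}$. The fibers over $2$ and $-2$ correspond to the two choices of $T$. Each has the form $2S+\sum_{a\in T}\Sigma_a$, where $S$ is the proper transform of $T/\pm1$. This proves the first claim. Adding the two relations gives the second.
\end{proof}

For the rest of this section, $(N,\omega)$ is an ALH gravitational instanton with period $p$, and $\sigma:H_2(M,\ZZ)\to H_2(N,\ZZ)$ is an isometry with $p\circ\sigma=p_\Km$. By Theorem \ref{Lattice}, $N$ has the same lattice $\Lambda$. In particular, it is in rational position.

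\begin{lemma}
The classes $\sigma(\Sigma_a)$ are represented by disjoint smooth rational curves $C_a\subset N$.
\label{Eight}
\end{lemma}

\begin{proof}
Identify the homology groups by $\sigma$, and fix $a$. By Lemma \ref{ASD}, the class $x\mapsto\frac t2\Sigma_a\cdot x$ has a decaying anti-self-dual representative $\eta$. The form $\omega^1+\eta$ has integral zero on $\Sigma_a$. If it were positive on all irreducible compact curves, Theorems \ref{Function} and \ref{Criterion} would give an ALH structure whose period vanishes on the root $\Sigma_a$. This contradicts Theorem \ref{Roots}. So there is an irreducible compact curve $C$ such that, with $m_b=-C\cdot\Sigma_b$,
\begin{equation}
0<\mathrm{Area}(C)\le\tfrac t2m_a.
\label{Small}
\end{equation}
In particular $[C]\notin L_0$, so $[C]$ is a root by (\ref{Curves}).

The class $y=2C-\sum m_b\Sigma_b$ is orthogonal to every $\Sigma_b$, so it lies in $L_0$. Squaring $2C$ gives $\sum m_b^2=4$. Hence $\mathrm{Area}(C)\le t$ and
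$$|p(y)|\le2t+t\sum|m_b|\le6t.$$
By the choice of $t$, we get $y=0$. So $\mathrm{Area}(C)=\frac t2\sum m_b$. The integer $\sum m_b$ is positive and has the parity of $\sum m_b^2$, so $\mathrm{Area}(C)\ge t$. Now (\ref{Small}) forces $m_a=2$. The other $m_b$ vanish, and $[C]=\Sigma_a$.

By adjunction, $C_a=C$ is smooth and rational. Different $C_a$ are disjoint because their intersection number is zero.
\end{proof}

\begin{theorem}
There is a diffeomorphism $\Psi:M\to N$ with $\Psi^*\omega=\omega_\Km$ and $\Psi_*=\sigma$.
\label{Kummer}
\end{theorem}

\begin{proof}
\emph{Step 1: the double cover.} By Lemma \ref{Even}, $\bigcup C_a$ bounds a compact chain modulo 2. Intersection with this chain defines a connected double cover $\pi:\tilde Y\to N$ which is branched along $\bigcup C_a$ and trivial over the end. Let $\iota$ be its involution. On both ends of $\tilde Y$, we use the coordinates pulled back from $N$.

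The ramification curve $E$ consists of eight $(-1)$-curves, and $\pi^*\Omega$ vanishes exactly along $E$, to first order. Contracting these curves gives a smooth surface $Y$ with a nowhere vanishing holomorphic 2-form $\Omega_Y$. The involution has exactly eight fixed points on $Y$.

The form $\pi^*\omega^1$ is nonnegative. Its nonzero null vectors occur along $E$ and are transverse to $E$. By $(*)$, the form $\pi^*\omega^1+\epsilon\ddb q_E$ is K\"ahler for small $\epsilon>0$. We give $\tilde Y$ this metric, which agrees with that of $N$ on both ends.

\emph{Step 2: holomorphic 1-forms.} Since $b_1(N)=0$, the involution acts as $-1$ on $H^1(\tilde Y,\CC)$. So the image of restriction to the two ends lies in the antidiagonal of $H^1(\TT^3,\CC)\oplus H^1(\TT^3,\CC)$. By Poincar\'e duality this image has half the total dimension, so it is the whole antidiagonal.

Let $\xi$ be a constant $(1,0)$-form on the model. By the above, there is a closed 1-form $\beta$ on $\tilde Y$ which equals $\xi$ far out on the first end and $-\xi$ far out on the second. The two fluxes cancel, so $\int\dd^*\beta=0$. By Theorem \ref{Linear}(2), we can make $\beta$ harmonic by subtracting a decaying exact form. As the metric is K\"ahler, $\beta^{0,1}$ is harmonic too. It decays, so it is closed by integration by parts. Thus $\beta^{1,0}$ is closed, and therefore holomorphic. Its $\iota$-anti-invariant part has the same asymptotics, and descends to $Y$ by Hartogs' theorem.

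Taking $\xi=\dd r+i\dd\theta^1$ and $\xi=\dd\theta^2+i\dd\theta^3$, we obtain closed anti-invariant holomorphic 1-forms $\beta_1,\beta_2$ on $Y$. The holomorphic function $\beta_1\wedge\beta_2/\Omega_Y$ tends to 1 on both ends. By the maximum principle,
$$\beta_1\wedge\beta_2=\Omega_Y.$$

\emph{Step 3: $Y$ is the cylinder.} The holomorphic vector fields dual to $\beta_1,\beta_2$ commute. They are bounded on the ends, hence complete. They define a locally free, and therefore transitive, action of $\CC^2$ on $Y$. Take the point over $C_0$ as origin. Then $Y=\CC^2/\Pi$, where $\Pi$ is the discrete group of periods of $(\beta_1,\beta_2)$, and $\iota=-1$. There are eight fixed points, so $\Pi$ has rank 3.

Identify $\CC^2$ with $\RR\times\RR^3$ as in the model. Moving loops to infinity along the first end, we see that a cross section $\TT^3\subset Y$ induces the inclusion $\{0\}\times\Lambda\subset\Pi$ on fundamental groups. The cross section separates the two ends, so it generates $H_3(Y,\ZZ)$. The inclusion therefore has index 1, and $Y=\RR\times\TT^3$.

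Blowing up the fixed points and dividing by $\iota$, we obtain a biholomorphism $\Psi:M\to N$ with $\Psi^*\Omega=\Omega_\fl$. It takes the $\Sigma_a$ to the $C_a$ in some order, and $\Sigma_0$ to $C_0$.

\emph{Step 4: the metric.} On the end of $N$, the form $\omega^1$ is asymptotic to $\frac i2(\beta_1\wedge\bar\beta_1+\beta_2\wedge\bar\beta_2)$, which $\Psi$ pulls back to $\omega^1_\fl$. The radial coordinates of $M$ and $N$ differ by a bounded function, because $\mathrm{Re}\,\beta_1-\dd r$ decays. So $\Psi^*\omega^1$ is asymptotic to $\omega^1_\Km$. These two K\"ahler forms have the same volume form. They have the same integrals on $L_0$ and on every $\Sigma_a$, so they are cohomologous. By Lemma \ref{Calabi}, $\Psi^*\omega=\omega_\Km$.

\emph{Step 5: the marking.} The isometry $w=\Psi_*^{-1}\sigma$ of $L$ preserves $p_\Km$, so it is the identity on $L_0$. It permutes the $\Sigma_a$ and fixes $\Sigma_0$. We also write $w$ for the permutation of the indices. Let $P$ be the set of four indices lying on the face $F_{jk}$ through the origin. By Lemma \ref{Even}, $x=\frac12(F_{jk}+\sum_{a\in P}\Sigma_a)$ lies in $L$, and so does
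$$wx-x=\frac12\Big(\sum_{a\in wP\setminus P}\Sigma_a-\sum_{a\in P\setminus wP}\Sigma_a\Big).$$
This class has period zero and square $-n$, where $n=|P\setminus wP|$. We have $n\le3$ because $w$ fixes $0$. The lattice is even, so $n$ is even, and $n\ne2$ by Theorem \ref{Roots}. Thus $wP=P$. An index is determined by which of the three faces contain it, so $w$ fixes every $\Sigma_a$. Hence $w=\mathrm{Id}$.
\end{proof}

\section{Uniqueness of ALH gravitational instantons}

In this section, we prove the uniqueness part of Theorem \ref{Main}. From now on, $\omega_\Km$ and $p_\Km$ are rotated back to the original position of $\Lambda$. Theorem \ref{Kummer} is unaffected by this.

Let $(N,\omega)$ be any ALH gravitational instanton, with period $p$ and lattice $\Lambda$. By Theorem \ref{Lattice}, both $H_2(M,\ZZ)$ and $H_2(N,\ZZ)$ are direct sums of $E_8$ and a radical, and the periods identify both radicals with $\Gamma$. So we can choose an isometry
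\begin{equation}
\sigma:H_2(M,\ZZ)\to H_2(N,\ZZ),\qquad p\circ\sigma=p_\Km\text{ on }L_0.
\label{Marking}
\end{equation}
By Theorem \ref{Roots} and Lemma \ref{Chain}, there is a chain of rational segments with vertices
\begin{equation}
p=p_0,\ p_1,\ \dots,\ p_n=p_\Km\circ\sigma^{-1}.
\label{Path}
\end{equation}

\begin{theorem}
Let $(N,\omega)$ and $(\hat N,\hat\omega)$ be ALH gravitational instantons with periods $p$ and $\hat p$. Every isometry $\nu:H_2(N,\ZZ)\to H_2(\hat N,\ZZ)$ with $\hat p\circ\nu=p$ is induced by a tri-holomorphic isometry.
\label{Uniqueness}
\end{theorem}

\begin{proof}
Apply Theorem \ref{Lifting} along (\ref{Path}) on both manifolds. We get ALH structures $\omega=\omega_0,\dots,\omega_n$ on $N$ with periods $p_k$, and $\hat\omega=\hat\omega_0,\dots,\hat\omega_n$ on $\hat N$ with periods $p_k\circ\nu^{-1}$. Theorem \ref{Kummer}, applied to $\sigma$ and to $\nu\sigma$, gives a diffeomorphism $\Psi:N\to\hat N$ with $\Psi_*=\nu$ and $\Psi^*\hat\omega_n=\omega_n$.

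We show by descending induction that the same map satisfies $\Psi^*\hat\omega_k=\omega_k$ for all $k$. Assume this for some $k\ge1$, and rotate so that $[p_{k-1},p_k]$ points along the first axis. The second and third forms do not change along this segment. So $\Psi^*\hat\omega^1_{k-1}$ and $\omega^1_{k-1}$ are K\"ahler for the same complex structure and have the same volume form. They are cohomologous because $\Psi_*=\nu$. Their difference is
$$\Psi^*(\hat\omega^1_{k-1}-\hat\omega^1_k)+(\omega^1_k-\omega^1_{k-1}).$$
It decays, because $\Psi$ is an isometry of the $k$-th metrics, and on each manifold $r$ differs from the distance to a point by a bounded function. By Lemma \ref{Calabi}, it vanishes. The case $k=0$ is the theorem.
\end{proof}

Two ALH structures on $M$ induce the same orientation, since the intersection form is nonzero and is negative semidefinite for both. If they have the same classes, we may therefore take $\nu=\mathrm{Id}$. This is the uniqueness part of Theorem \ref{Main}.

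\section{Existence of ALH gravitational instantons}

In this section, we prove the two remaining assertions of Theorem \ref{Main}.

\begin{theorem}
Any classes $[\alpha^i]$ satisfying (1) and (2) of Theorem \ref{Main} are the K\"ahler classes of an ALH structure on $M$ with $\Phi=\mathrm{Id}$.
\end{theorem}

\begin{proof}
Let $d>0$ be the determinant in (1), and put
$$v_1=d^{-1/2}f_{31}\times f_{12},\quad v_2=d^{-1/2}f_{12}\times f_{23},\quad v_3=d^{-1/2}f_{23}\times f_{31}.$$
This is a positively oriented basis with $v_j\times v_k=f_{jk}$. Take the structure $\omega_\Km$ for the lattice that it spans. By (\ref{Faces}), the homomorphism $p_\alpha:L\to\RR^3$ defined by the $[\alpha^i]$ agrees with $p_\Km$ on $L_0$. By (2), it lies in $\mathcal P$. Join $p_\Km$ to $p_\alpha$ by Lemma \ref{Chain}, and apply Theorem \ref{Lifting} to each segment in turn. Each step changes the triple by a decaying term, so $\Phi$ remains the identity.
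\end{proof}

\begin{theorem}
For every ALH gravitational instanton $(N,\omega)$, there is a diffeomorphism $\Psi:M\to N$ such that $\Psi^*\omega$ is ALH with $\Phi=\mathrm{Id}$ and its classes satisfy (1) and (2) of Theorem \ref{Main}.
\end{theorem}

\begin{proof}
Choose $\sigma$ as in (\ref{Marking}), and apply Theorem \ref{Lifting} along (\ref{Path}). This gives an ALH structure $\omega_n$ on $N$ which is asymptotic to $\omega$ and has period $p_\Km\circ\sigma^{-1}$. By Theorem \ref{Kummer}, $\Psi^*\omega_n=\omega_\Km$ for a diffeomorphism $\Psi:M\to N$. Since $\Psi$ is an isometry for these two structures, $\Psi^*\omega-\omega_\Km=\Psi^*(\omega-\omega_n)$ decays. So $\Psi^*\omega$ is ALH with $\Phi=\mathrm{Id}$. By (\ref{Faces}), the determinant in (1) equals $\det(v_1,v_2,v_3)^2>0$. Condition (2) is Theorem \ref{Roots}.
\end{proof}

Together with Theorem \ref{Uniqueness}, this completes the proof of Theorem \ref{Main}.

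\begin{thebibliography}{99}

\bibitem{APS} M. F. Atiyah, V. K. Patodi, I. M. Singer, Spectral asymmetry and Riemannian geometry I, Math. Proc. Cambridge Philos. Soc. 77 (1975), 43--69.

\bibitem{BM} O. Biquard, V. Minerbe, A Kummer construction for gravitational instantons, Comm. Math. Phys. 308 (2011), 773--794.

\bibitem{CG} J. Cheeger, D. Gromoll, The splitting theorem for manifolds of nonnegative Ricci curvature, J. Differential Geom. 6 (1971), 119--128.

\bibitem{CC1} G. Chen, X. Chen, Gravitational instantons with faster than quadratic curvature decay (I), arXiv:1505.01790.

\bibitem{CC2} G. Chen, X. Chen, Gravitational instantons with faster than quadratic curvature decay (II), J. Reine Angew. Math. 756 (2019), 259--284.

\bibitem{CC3} G. Chen, X. Chen, Gravitational instantons with faster than quadratic curvature decay (III), arXiv:1603.08465.

\bibitem{CVZ} G. Chen, J. Viaclovsky, R. Zhang, Torelli-type theorems for gravitational instantons with quadratic volume growth, arXiv:2112.07504.

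\bibitem{CJL} T. Collins, A. Jacob, Y.-S. Lin, The Torelli theorem for ALH$^*$ gravitational instantons, arXiv:2111.09260.

\bibitem{DP} J.-P. Demailly, M. P\u{a}un, Numerical characterization of the K\"ahler cone of a compact K\"ahler manifold, Ann. of Math. 159 (2004), 1247--1274.

\bibitem{HHN} M. Haskins, H.-J. Hein, J. Nordstr\"om, Asymptotically cylindrical Calabi-Yau manifolds, J. Differential Geom. 101 (2015), 213--265.

\bibitem{Hein} H.-J. Hein, Gravitational instantons from rational elliptic surfaces, J. Amer. Math. Soc. 25 (2012), 355--393.

\bibitem{Huybrechts} D. Huybrechts, A global Torelli theorem for hyperk\"ahler manifolds (after Verbitsky), arXiv:1106.5573.

\bibitem{Kronheimer} P. B. Kronheimer, A Torelli-type theorem for gravitational instantons, J. Differential Geom. 29 (1989), 685--697.

\bibitem{LeeLin} T.-J. Lee, Y.-S. Lin, Period domains for gravitational instantons, arXiv:2208.13083.

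\bibitem{LM} R. B. Lockhart, R. C. McOwen, Elliptic differential operators on noncompact manifolds, Ann. Scuola Norm. Sup. Pisa Cl. Sci. 12 (1985), 409--447.

\bibitem{Melrose} R. B. Melrose, The Atiyah-Patodi-Singer index theorem, A K Peters, 1993.

\bibitem{Minerbe} V. Minerbe, Rigidity for multi-Taub-NUT metrics, J. Reine Angew. Math. 656 (2011), 47--58.

\bibitem{Nikulin} V. V. Nikulin, On Kummer surfaces, Izv. Akad. Nauk SSSR Ser. Mat. 39 (1975), 278--293.

\bibitem{PSS} I. I. Piatetski-Shapiro, I. R. Shafarevich, A Torelli theorem for algebraic surfaces of type K3, Izv. Akad. Nauk SSSR Ser. Mat. 35 (1971), 530--572.

\bibitem{Verbitsky} M. Verbitsky, Mapping class group and a global Torelli theorem for hyperk\"ahler manifolds, Duke Math. J. 162 (2013), 2929--2986.

\end{thebibliography}

\end{document}
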